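\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The cohomology of the McCool group is not Koszul]
{A short proof that the cohomology of the McCool group is not Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conner and Goetz showed by a machine computation that the rational cohomology
algebra of the McCool group $P\Sigma_n$ is not Koszul when $n\ge 4$. We prove
this by hand. The cohomology vanishes in degree $n$, yet the quadratic dual Lie
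algebra contains an abelian subalgebra of dimension $n$. This cannot happen for
a Koszul algebra.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof, needing no computer, of a theorem of Conner and
Goetz on the cohomology of the McCool groups.

The McCool group $P\Sigma_n$ consists of those automorphisms of a free group of
rank $n$ which send each element of a fixed basis to a conjugate of itself.
McCool \cite{McCool} gave a finite presentation of it, Berceanu and Papadima
\cite{BP} showed that it is 1-formal, and Jensen, McCammond and Meier \cite{JMM}
computed its cohomology algebra, which is quadratic. Koszul cohomology algebras
matter in rational homotopy theory because, among formal spaces, they
characterize the rational $K[\pi,1]$ spaces \cite{PY}. Cohen and Pruidze
\cite{CP} established the Koszul property for the upper triangular subgroup of
$P\Sigma_n$ and raised the question for the whole group. Conner and Goetz
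answered it.

\begin{thm}[\cite{CG}]\label{main}
If $n\ge 4$, then $H^*(P\Sigma_n,\Q)$ is not a Koszul algebra.
\end{thm}

The quadratic dual of $H^*(P\Sigma_n,\Q)$ is the enveloping algebra of a Lie
algebra $\g_n$. The proof in \cite{CG} reduces to $n=4$, passes to a quotient of
$U(\g_4)$ by a spectral sequence, and ends with a Gr\"obner basis computation
lasting hours. The quotient turns out to have dimension $589834$ in degree $8$,
where Koszulity predicts $589824$. We know of no other proof. In particular, the
extension to right-angled Artin groups by Mart\'inez-P\'erez and Mendon\c{c}a
\cite{MM} takes this computation as its input.

In Section 2 we observe that Theorem \ref{main} follows, for all $n$ at once,
from the next statement.

\begin{thm}\label{abelian}
If $n\ge 4$, then $\g_n$ has an abelian subalgebra of dimension $n$.
\end{thm}

The generators $x_{1n},\dots,x_{n-1,n}$ of $\g_n$ commute by definition, so one
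more element is needed. The subalgebra $\g_3$ has a natural representation
$\rho$ by derivations of a free algebra on three letters. We show in Section 3
that any nonzero element of $\ker\rho$ will do. In Section 4 we see that
$\ker\rho\ne0$, because $\rho$ maps a space of dimension at least $28$ into one
of dimension at most $27$.

The non-injectivity of $\rho$ is due to Darn\'e, Enomoto and Satoh \cite{DES},
in their negative solution of the Andreadakis problem for the McCool groups. We
prove it here instead of quoting it. Our count uses the trace map of Morita and
Satoh \cite{Morita,Satoh}, which in this setting is the divergence of Alekseev
and Torossian \cite{AT}. Enomoto and Satoh \cite{ES} have studied such
obstructions for $P\Sigma_n$ in low degrees. The elements $X_j$ of Section 3
appear in \cite{CG}, where their use is credited to Denham. Our contribution is
to connect the kernel of $\rho$ with the Koszul property through Theorem
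\ref{abelian}. The proof relies only on the theorem of Jensen, McCammond and
Meier and on textbook facts about Koszul algebras and Lie algebras.

\section{Definitions of $A_n$ and $\g_n$}

We work over $\Q$ and write $A_n=H^*(P\Sigma_n,\Q)$.

\begin{thm}[\cite{JMM}]\label{jmm}
The algebra $A_n$ is the quotient of the exterior algebra on degree one
generators $\alpha_{ij}$, $1\le i\ne j\le n$, by the relations
\[
\alpha_{ij}\alpha_{ji}=0,\qquad
\alpha_{kj}\alpha_{ji}-\alpha_{kj}\alpha_{ki}+\alpha_{ij}\alpha_{ki}=0
\qquad(i,j,k\text{ distinct}).
\]
It vanishes in degrees $\ge n$.
\end{thm}

Let $\g_n$ be the Lie algebra with generators $x_{ij}$, $1\le i\ne j\le n$, and
relations
\begin{equation}\label{rels}
[x_{ij},x_{ik}+x_{jk}]=0,\qquad [x_{ik},x_{jk}]=0,\qquad [x_{ij},x_{kl}]=0,
\end{equation}
in which different letters stand for different indices. For $n\ge3$, sending to
zero all generators with an index larger than $3$ respects \eqref{rels}, and
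gives a left inverse to the natural map $\g_3\to\g_n$. We may therefore regard
$\g_3$ as a subalgebra of $\g_n$.

The following identification is also made in \cite{CG}.

\begin{lemma}\label{dual}
The quadratic dual of $A_n$ is $U(\g_n)$.
\end{lemma}

\begin{proof}
For $R\subset\Lambda^2V$, the quadratic dual of $\Lambda V/(R)$ is the
enveloping algebra of the Lie algebra with generators $V^*$ and relations
$R^\perp\subset\Lambda^2V^*$. Let the $x_{ij}$ be dual to the $\alpha_{ij}$. The
monomials $\alpha_{ij}\alpha_{ji}$ lie in $R$ and contribute nothing to
$R^\perp$. The monomials $\alpha_{ik}\alpha_{jk}$ and $\alpha_{ij}\alpha_{kl}$
occur in no relation of $A_n$, and give the last two families in \eqref{rels}.
Up to sign, the remaining monomials fall into disjoint triples
$(\alpha_{kj}\alpha_{ji},\,\alpha_{kj}\alpha_{ki},\,\alpha_{ij}\alpha_{ki})$,
each carrying one relation, with coefficients $(1,-1,1)$. The orthogonal
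complement of this vector is spanned by $(1,1,0)$ and $(0,1,1)$, that is, by
$[x_{kj},x_{ji}+x_{ki}]$ and $[x_{kj}+x_{ij},x_{ki}]$. These make up the first
family.
\end{proof}

\begin{lemma}\label{criterion}
If $A_n$ is Koszul, then $\g_n$ has no abelian subalgebra of dimension $n$.
\end{lemma}

\begin{proof}
If $A_n$ is Koszul, then the Koszul complex, with terms
$U(\g_n)\otimes (A_n)_p^*$, is a free resolution of the trivial $U(\g_n)$-module
$\Q$ \cite[Chapter 2]{PP}. Its length is less than $n$ by Theorem \ref{jmm}. By
the Poincar\'e--Birkhoff--Witt theorem it is also a free resolution over
$U(\fa)$, for any subalgebra $\fa\subset\g_n$. Hence $\Ext^n_{U(\fa)}(\Q,\Q)=0$.
For $\fa$ abelian of dimension $n$, however, this group is
$\Lambda^n\fa^*\neq0$.
\end{proof}

\section{The action of $\g_3$ on $x_{1n},x_{2n},x_{3n}$}

From now on $(i,j,k)$ denotes a permutation of $(1,2,3)$, and
$r,s\in\{1,2,3\}$. Put $X_j=x_{ij}+x_{kj}$. The defining relations of $\g_3$ say
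exactly that
\begin{equation}\label{rels3}
[x_{ij},X_r]=0\qquad\text{for } r\ne i .
\end{equation}
For $r=i$ they give $[x_{ij},X_i]=[X_j-x_{kj},X_i]=[X_j,X_i]$.

Let $T=\Q\langle y_1,y_2,y_3\rangle$ be the free associative algebra, and
$L\subset T$ the free Lie algebra on the same letters. A triple
$(d_1,d_2,d_3)\in L^3$ determines a derivation $D$ of $T$ by $Dy_r=[d_r,y_r]$.
Such derivations are called \emph{tangential}. They form a Lie algebra $\ft$: if
$D$ and $E$ come from $(d_r)$ and $(e_r)$, then $[D,E]$ comes from
\begin{equation}\label{bracket}
\bigl(De_r-Ed_r-[d_r,e_r]\bigr)_{r=1,2,3}.
\end{equation}
Let $D_{ij}\in\ft$ be given by $d_i=y_j$ and $d_j=d_k=0$. Then
$D_{ij}+D_{kj}=\ad y_j$, and $[D_{ij},\ad y_r]=\ad(D_{ij}y_r)=0$ for $r\ne i$.
By \eqref{rels3} there is a homomorphism
\[
\rho:\g_3\to\ft,\qquad \rho(x_{ij})=D_{ij},\qquad \rho(X_j)=\ad y_j .
\]

We attach to each $D\in\ft$ a variant of its Fox Jacobian matrix. Let
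$p_r:T\to T$ be the linear map which fixes the words beginning with $y_r$ and
kills all other words. Let $P(t)$ be the column vector with entries
$p_1(t),p_2(t),p_3(t)$. Derivations act on vectors and matrices entry by entry.

\begin{lemma}\label{jacobian}
For each $D\in\ft$ there is a unique $3\times3$ matrix $J_D$ over $T$ such that
$P(Dt)=(D-J_D)P(t)$ for all $t\in T$. If $D$ comes from $(d_1,d_2,d_3)$, then
\begin{equation}\label{entries}
(J_D)_{rs}=\delta_{rs}d_s-p_r(d_s).
\end{equation}
The map $D\mapsto J_D$ is linear and satisfies
\begin{equation}\label{cocycle}
J_{[D,E]}=D(J_E)-E(J_D)-[J_D,J_E].
\end{equation}
\end{lemma}

\begin{proof}
If $t=y_su$, then $Dt-d_st=y_s(Du-d_su)$ lies in $y_sT$. Since $d_s$ has no
constant term, it follows that
\[
p_r(Dt)=\delta_{rs}(Dt-d_st)+p_r(d_s)t
       =D(p_rt)-\bigl(\delta_{rs}d_s-p_r(d_s)\bigr)t .
\]
Thus the matrix \eqref{entries} has the required property. Taking $t=y_s$ shows
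that it is unique, and linearity follows. Applying the defining property twice
gives $P([D,E]t)=[D-J_D,\,E-J_E]P(t)$, and expanding the commutator gives
\eqref{cocycle}.
\end{proof}

By \eqref{entries}, the matrix of $D_{ij}$ has just two nonzero entries: $y_j$
in position $(i,i)$ and $-y_j$ in position $(j,i)$.

\begin{prop}\label{commute}
Let $n\ge4$. Every element of $\ker\rho$ commutes with $x_{1n}$, $x_{2n}$ and
$x_{3n}$ in $\g_n$.
\end{prop}

\begin{proof}
Make $\g_n$ a left $T$-module by $y_r\cdot m=[X_r,m]$. Then
\begin{equation}\label{leibniz}
[g,t\cdot m]=(\rho(g)t)\cdot m+t\cdot[g,m]
\qquad(g\in\g_3,\ t\in T,\ m\in\g_n).
\end{equation}
Indeed, this holds for $g=x_{ij}$ and $t=y_r$ because
$[x_{ij},X_r]=\delta_{ir}[X_j,X_i]$, and it passes first to products in $t$ and
then to brackets in $g$.

Let $v$ be the column vector with entries $x_{1n},x_{2n},x_{3n}$. It suffices to
prove that
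\begin{equation}\label{action}
[g,v]=J_{\rho(g)}\cdot v\qquad\text{for all } g\in\g_3 .
\end{equation}
For $g=x_{ij}$ this reads
\[
[x_{ij},x_{in}]=[X_j,x_{in}],\qquad
[x_{ij},x_{jn}]=-[X_j,x_{in}],\qquad
[x_{ij},x_{kn}]=0,
\]
which follows from the relations
$[x_{kj},x_{in}]=[x_{ij},x_{in}+x_{jn}]=[x_{ij},x_{kn}]=0$. Now suppose
\eqref{action} holds for $g$ and $h$, and put $D=\rho(g)$, $E=\rho(h)$. By
\eqref{leibniz} and \eqref{cocycle},
\begin{align*}
[[g,h],v]&=[g,J_E\cdot v]-[h,J_D\cdot v]\\
&=\bigl(D(J_E)+J_EJ_D-E(J_D)-J_DJ_E\bigr)\cdot v=J_{[D,E]}\cdot v .
\end{align*}
So \eqref{action} holds on all of $\g_3$.
\end{proof}

\section{The kernel of $\rho$ in degree six}

We bound the image of $\rho$ by taking the trace of the same matrix. Let
$C=T/[T,T]$, where $[T,T]$ is the linear span of the commutators, and write
$|t|$ for the class of $t\in T$. The space $C$ has a basis of \emph{cyclic
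words}, meaning words up to rotation, and derivations of $T$ act on it. Define
\[
\tau:\ft\to C,\qquad \tau(D)=|\tr J_D| .
\]

\begin{lemma}\label{trace}
The map $\tau\rho$ vanishes on $[\g_3,\g_3]$.
\end{lemma}

\begin{proof}
Taking traces in \eqref{cocycle} gives $\tau([D,E])=D\tau(E)-E\tau(D)$. We have
$\tau(D_{ij})=|y_j|$, and $D|y_j|=|[d_j,y_j]|=0$ for every $D\in\ft$. By
induction on length, $\tau$ kills every iterated bracket of two or more of the
$D_{ij}$.
\end{proof}

Grade $T$, $L$, $C$ and $\g_3$ by $\N^3$, taking the degree of both $y_j$ and
$x_{ij}$ to be the $j$-th unit vector. We work in degree $\mu=(2,2,2)$. Let
$\ft_\mu$ be the space of derivations coming from triples in $(L_\mu)^3$. By
\eqref{bracket}, $\rho$ maps $(\g_3)_\mu$ into $\ft_\mu$. Since
$L_\mu\subset[T,T]$, formula \eqref{entries} gives
\begin{equation}\label{tau}
\tau(D)=-|p_1(d_1)+p_2(d_2)+p_3(d_3)|\qquad(D\in\ft_\mu).
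\end{equation}

The cyclic words of degree $\mu$ are listed below, in decreasing order of the
number of doubled letters. Here $(a,b,c)$ runs over the orderings of
$y_1,y_2,y_3$.
\[
\begin{array}{c|ccccc}
\text{type}&|aabbcc|&|aabccb|&|aabcbc|&|abacbc|&|abcabc|\\ \hline
\text{number}&2&3&6&3&2
\end{array}
\]
Only the last type is periodic, so the list accounts for all
$14\cdot6+2\cdot3=90$ words of degree $\mu$. By Witt's formula, $\dim L_\mu$ is
the number of aperiodic cyclic words of degree $\mu$ (see \cite{Reutenauer}).
Thus
\[
\dim C_\mu=16,\qquad \dim L_\mu=14,\qquad \dim\ft_\mu\le42 .
\]

\begin{lemma}\label{rank}
The subspace $W=\tau(\ft_\mu)$ has codimension at most one in $C_\mu$.
\end{lemma}

\begin{proof}
Fix an ordering $(a,b,c)$, and let $p$ be the projection onto the words
beginning with $a$. By \eqref{tau}, $|p(d)|\in W$ for all $d\in L_\mu$. For
$u\in L$ we have
\[
p[u,a]=p(u)a-au,\qquad p[u,b]=p(u)b,\qquad p[u,c]=p(u)c .
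\]
Hence
\[
p[[a,b],a]=2aba-aab,\qquad
p[[[a,b],c],a]=abca-aabc+abac+acab-acba,
\]
and further brackets on the right with $b$ or $c$ simply append those letters.
Append $bcc$, $ccb$ or $cbc$ to the first expression, and $bc$ to the second.
Writing $N(a,b,c)=|aabcbc|$, we get the following congruences modulo $W$, for
every ordering $(a,b,c)$:
\begin{align}
|aabbcc|&\equiv 2N(c,a,b),\label{r1}\\
|aabccb|&\equiv 2N(c,b,a),\label{r2}\\
2\,|abacbc|&\equiv N(a,b,c),\label{r3}\\
|abcabc|&\equiv N(a,b,c)-|abacbc|-N(b,c,a)+|babcac|.\label{r4}
\end{align}
The word $|babcac|$ is of the type covered by \eqref{r3}, so the six elements
$N(a,b,c)$ span $C_\mu/W$. The left side of \eqref{r1} is unchanged when $a,b,c$
are permuted cyclically, and the left side of \eqref{r2} is unchanged when $a$
and $c$ are exchanged. Therefore all six are congruent.
\end{proof}

\begin{prop}[cf.\ \cite{DES}]\label{kernel}
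There is a nonzero $\omega\in(\g_3)_\mu$ with $\rho(\omega)=0$.
\end{prop}

\begin{proof}
Consider the graded Lie algebra homomorphisms
\[
L\xrightarrow{\ \iota\ }\g_3\xrightarrow{\ \pi\ }L,\qquad
\iota(y_j)=X_j,\qquad \pi(x_{ij})=\sgn(i,j,k)\,y_j .
\]
The formula for $\pi$ sends each $X_j$ to zero, so $\pi$ is well defined by
\eqref{rels3}, and $\pi\iota=0$. The map $\pi$ is surjective. The map $\iota$ is
injective, because $\rho\iota(u)=\ad u$ and the center of $T$ is $\Q$. It
follows that
\[
\dim(\g_3)_\mu\ge 2\dim L_\mu=28 .
\]
By Lemma \ref{trace}, $\rho$ maps $(\g_3)_\mu$ into the kernel of
$\tau:\ft_\mu\to C_\mu$. By Lemma \ref{rank}, this kernel has dimension at most
$42-15=27$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{abelian} and \ref{main}]
Let $n\ge4$, take $\omega$ as in Proposition \ref{kernel}, and consider the
elements
\[
\omega,\ x_{1n},\ x_{2n},\ \dots,\ x_{n-1,n}
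\]
of $\g_n$. They are linearly independent, since the $x_{ln}$ belong to a basis
in degree one and $\omega$ is nonzero of total degree six. The $x_{ln}$ commute
with one another by \eqref{rels}. For $l\le3$, $x_{ln}$ commutes with $\omega$
by Proposition \ref{commute}. For $3<l<n$, it commutes with every generator of
$\g_3$ by \eqref{rels}, and hence with $\omega$. This proves Theorem
\ref{abelian}, and Lemma \ref{criterion} now gives Theorem \ref{main}.
\end{proof}

We end with two remarks. The group $P\Sigma_n$ has cohomological dimension $n-1$
\cite{Collins}, so it contains no free abelian subgroup of rank $n$. The
subalgebra in Theorem \ref{abelian} therefore has no counterpart in the group.

The degrees also agree with the computation in \cite{CG}. The quotient of $\g_4$
used there kills $x_{14}+x_{24}+x_{34}$, and the degrees of the remaining
commuting elements $\omega,x_{14},x_{24}$ add up to $8$, the degree in which
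Conner and Goetz found the discrepancy. Their computation shows in addition that
no discrepancy occurs earlier. That fact is not needed for Theorem \ref{main},
and we have not reproved it.

\end{document}
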